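# Tight Bounds for Encodings of Cardinality Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order term in the minimum number of clauses of a CNF encoding of $\mathsf{AMO}(x_1,\dots,x_n)$. The minimum lies between $2n+2\sqrt{2n}-21$ and $2n+2\sqrt{2n}+O(n^{1/4}\sqrt{\log n})$, and the upper bound is attained by a propagation-complete encoding. The previous lower bound, due to Krapivin, Przybocki, and Subercaseaux, was $2n+\sqrt{n+1}-2$. We also prove their conjecture that 2-CNF encodings need $2n+4\sqrt n-o(\sqrt n)$ clauses. For $\mathsf{AMK}(x_1,\dots,x_n)$, we show that the minimum is $2n+\widetilde\Theta(\sqrt{nk})$ whenever $k$ is at most a small constant times $n$, and that $2n+o(n)$ clauses suffice for every $k=o(n)$. The latter was known only for $k=o(\sqrt[3]{n})$.

## 1 Introduction

The constraint $\mathsf{AMK}(x_1,\dots,x_n)$ says that at most $k$ of its inputs are true; for $k=1$ we write $\mathsf{AMO}$. These constraints occur throughout SAT solving. With auxiliary variables they can be written in conjunctive normal form (CNF) using $O(n)$ clauses [9]. We ask how many clauses are really needed.

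For $\mathsf{AMO}$, Chen's product encoding [3] has $2n+4\sqrt n+O(n^{1/4})$ clauses. Krapivin, Przybocki, and Subercaseaux [5] recently gave a propagation-complete encoding with $2n+2\sqrt{2n}+O(n^{1/3})$ clauses. By giving up propagation completeness, they reduced the error term to $O(n^{1/4}\log^{3/2}n)$. Our first result improves on both encodings.

**Theorem 1 (Switched Multipartite Encoding).** *$\mathsf{AMO}(x_1,\dots,x_n)$ has a propagation-complete encoding with $2n+2\sqrt{2n}+O(n^{1/4}\sqrt{\log n})$ clauses and $\sqrt{2n}+O(n^{1/4}\sqrt{\log n})$ auxiliary variables.*

In the other direction, Kučera, Savický, and Vorel [7] proved a lower bound of $2n+\sqrt n-2$ for propagation-complete encodings, and [5] proved $2n+\sqrt{n+1}-2$ for all encodings. The coefficient of $\sqrt n$ was thus only known to lie between $1$ and $2\sqrt2$. Our main result closes this gap.

**Theorem 2.** *Every encoding of $\mathsf{AMO}(x_1,\dots,x_n)$ has at least $2n+2\sqrt{2n}-21$ clauses.*

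The encodings that beat Chen's contain clauses of width at least three. Kučera, Savický, and Vorel asked whether smallest propagation-complete encodings can be taken to be 2-CNF, and proved a lower bound of $2n+2\sqrt n-3$ for that class. It was conjectured in [5] that Chen's second-order term is optimal among 2-CNF encodings. We prove this conjecture. Together with Theorem 1, it answers the question of [7] in the negative.

**Theorem 3.** *Every 2-CNF encoding of $\mathsf{AMO}(x_1,\dots,x_n)$ has at least $2n+4\sqrt n-O(n^{1/4})$ clauses.*

For $\mathsf{AMK}$, the upper bounds of [5] are $4n+O(\sqrt[3]{kn^2})$ and $2n+O\big(\sqrt{nk^3\log_k^3n}\big)$, and the lower bound is $2(n-k)+\sqrt{n-k+2}$. These leave even the leading coefficient open once $k$ reaches $\sqrt[3]{n}$. We settle it for all $k=o(n)$, and find the second-order term up to logarithmic factors.

**Theorem 4 (Two-Sided Compression).** *For $n\ge2$ and $1\le k\le n$, the constraint $\mathsf{AMK}(x_1,\dots,x_n)$ has encodings with*

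*(a) $2n+O\big(\sqrt[3]{kn^2}\,\log^2(2n/k)\big)$ clauses, and*

*(b) $2n+O\big(\sqrt{nk}\,\log^3n\big)$ clauses.*

**Theorem 5.** *There are constants $c,\varepsilon>0$ such that, for $1\le k\le\varepsilon n$, every encoding of $\mathsf{AMK}(x_1,\dots,x_n)$ has at least $2n+c\sqrt{nk}$ clauses.*

Bound (a) is $2n+o(n)$ for every $k=o(n)$. Bound (b) improves on [5] once $k\ge\log^2n$; for bounded $k$, the upper bound of [5] remains smaller.

Our lower bounds rest on *maximum deficiency*, which measures how far the clauses of a formula are from being matchable to distinct variables. It comes from the study of minimally unsatisfiable formulas; see Aharoni and Linial [1], Kullmann [8], and Szeider [10]. We adapt their technique of lowering the deficiency by assigning variables, and combine it with the regular form of [7] and the graph viewpoint of [5].

Our upper bounds build on the disjunctive switching and grid compression of [5]. A later paper by the same authors [6] studies encodings of general boolean functions. Its method of hashing table queries into slots is related to our Section 4.3.

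**Proofs.** The constructions and main arguments are in the body. The proofs of five technical lemmas are in the appendices.

## 2 Preliminaries

A formula $F$ is a multiset of clauses, $|F|$ is their number, and $F|_\rho$ is the restriction of $F$ by a partial assignment $\rho$. A *model* is a satisfying assignment. We often write a clause as an implication. Logarithms are binary.

**Definition 6 (Encoding).** A formula $\varphi$ *encodes* a boolean function $f$ if an assignment to the *inputs* extends to a model of $\varphi$ exactly when $f$ is true on it. The other variables are *auxiliary*. The encoding is *propagation complete* if, whenever $\varphi$ and some input literals entail an input literal, unit propagation derives that literal or a contradiction.

For $\mathsf{AMO}$, this means that one true input falsifies all the others by unit propagation.

We use two encodings of $\mathsf{AMK}$ on $p$ variables due to Sinz [9]. The *parallel counter* has $O(p)$ clauses and auxiliary variables. The *sequential counter* has $O(kp)$ of each, and once $k$ inputs are true, unit propagation falsifies the rest.

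**Definition 7 (Deficiency).** Fix a set $Z$ of variables. For $K\subseteq F$, let $Z(K)$ be the set of variables of $Z$ occurring in $K$, and put $g(K)=|K|-|Z(K)|$. The *deficiency* of $F$ is
$$\operatorname{def}_Z(F)=\max_{K\subseteq F}g(K)\ \ge 0.$$
An *outer assignment* gives values to all variables outside $Z$. It is *feasible* for $F$ if it extends to a model of $F$.

We need three standard facts.

- **(D1)** Join each clause to the variables of $Z$ occurring in it. By the defect form of Hall's theorem, a maximum matching misses exactly $\operatorname{def}_Z(F)$ clauses. In particular, if $\operatorname{def}_Z(F)=0$, then some assignment to $Z$ alone satisfies $F$.
- **(D2)** Deleting clauses or assigning variables outside $Z$ does not increase the deficiency. Adding one clause, or removing one variable from $Z$, increases it by at most one.
- **(D3)** Let $K\subseteq F$ and $V=Z\setminus Z(K)$. Every $B\subseteq F\setminus K$ satisfies $g(K\cup B)=g(K)+|B|-|V(B)|$. So if $g(K)=\operatorname{def}_Z(F)$, then $\operatorname{def}_V(F\setminus K)=0$, and an assignment to $V$ satisfies $F\setminus K$. In that case $K$ and $F$ have the same feasible outer assignments.

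The next lemma drives all our lower bounds. Informally, each input costs two units of deficiency.

**Lemma 8.** *Let $\mathcal R$ be a nonempty set of outer assignments that are feasible for $F$. Let $\sigma$ be a set of literals outside $Z$, each false in every $R\in\mathcal R$, and let $R^\sigma$ be $R$ with the literals of $\sigma$ made true. Suppose that*

*(i) no $R^\sigma$ with $R\in\mathcal R$ is feasible for $F$, and*

*(ii) $F$ has a model $\beta$ in which $\sigma$ is true and every other true literal outside $Z$ is true in some $R\in\mathcal R$.*

*Then there is a partial assignment $\rho$, falsifying the literals of $\sigma$ and otherwise assigning only variables of $Z$, such that every $R\in\mathcal R$ is feasible for $F|_\rho$ and*
$$\operatorname{def}_Z(F|_\rho)\le\operatorname{def}_Z(F)-2.$$

An outer assignment that falsifies $\sigma$ and is infeasible for $F$ remains infeasible for $F|_\rho$. This lets us apply the lemma repeatedly.

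## 3 Encodings for AMO

We first prove Theorem 1. We then attach a graph to a smallest encoding and use it to prove Theorems 2 and 3.

### 3.1 The switched multipartite encoding

The multipartite encoding of [5] places the inputs on the edges of a complete multipartite graph and gives each part its own $\mathsf{AMO}$ constraint. Only two parts are ever occupied, so the parts can share these constraints through disjunctive switching. To retain propagation completeness, we need a switch that unit propagation can set.

> **Key insight:** Name the parts by binary strings. Two occupied parts are separated by the first position where their names differ, and unit propagation can find this position.

*Proof of Theorem 1.* Choose $t=2^r=\Theta(n^{1/4}\sqrt{\log n})$ with $t\ge2$, and let $q=\lceil\sqrt{2n}/(t-1)\rceil$. Take vertex variables $v_{j,i}$ for $j\in\{0,1\}^r$ and $i\in[q]$, and join two vertices when their strings $j$ differ. There are $\binom t2q^2\ge n$ edges, and we assign the inputs to distinct edges.

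The encoding consists of the following constraints, where $h,h'\in[r]$ and $b\in\{0,1\}$.

1. Each input implies each of its two ends.
2. $v_{j,i}\to c_j$.
3. $v_{j,i}\to\bigvee_{h}L_{h,j_h,i}$.
4. At most two of the $c_j$ are true, and for each $(h,b)$ at most one of the $L_{h,b,i}$ is true. We use sequential counters.
5. $L_{h,b,i}\to w_h$.
6. $w_h\to\bigvee_{j:\,j_h=b}c_j$.
7. $c_j\to s_{h,j_h}$.
8. $s_{h,0}\wedge s_{h,1}\to\overline{w_{h'}}$ for $h<h'$.

We implement (7) in two steps. Each $c_j$ implies one variable naming the first half of $j$ and another naming the second half. These variables imply the appropriate $s_{h,b}$. This takes $2t+O(r\sqrt t)=O(t)$ clauses.

If no input is true, set all the named variables to false. Suppose instead that the only true input has ends $v_{j,i}$ and $v_{j',i'}$, and let $h$ be the first position where $j$ and $j'$ differ. Make true the two ends, $c_j$, $c_{j'}$, their consequences under (7), $w_h$, $L_{h,j_h,i}$, and $L_{h,j'_h,i'}$. Make the other named variables false. This extends to a model.

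Next, set that input to true and propagate. By (1), (2), and (4), we obtain $c_j$, $c_{j'}$, and the negation of every other $c$-variable. By (2), all vertices in other parts become false.

At each position $h'<h$, one of the two clauses (6) now yields $\overline{w_{h'}}$. At each position $h'>h$, constraints (7) and (8) yield $\overline{w_{h'}}$. By (5), all $L$-variables at positions other than $h$ become false. Hence (3) yields $L_{h,j_h,i}$, and then (4) and (3) falsify every other vertex of part $j$. The same happens in part $j'$.

Every other edge now has a false end, so its input becomes false. The encoding is therefore correct and propagation complete.

It has $2n+2tq+O(t+qr+r^2)$ clauses and $tq+O(t+qr)$ auxiliary variables. Since $tq\le\sqrt{2n}+q+t$, the theorem follows. ∎

### 3.2 The graph of an encoding

The following notions are from [7], in the form used by [5].

**Definition 9.** A *P-encoding* is a formula in which every input is true in some model and no model has two true inputs. It is *regular* if it has the form
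$$\psi\wedge\bigwedge_x(\overline x\vee a_x)\wedge(\overline x\vee b_x),$$
where $a_x,b_x$ are literals on distinct auxiliary variables and no input occurs negatively in $\psi$.

Every encoding of $\mathsf{AMO}$ is a P-encoding. Let $P(n)$ be the minimum size of a P-encoding on $n$ inputs, and let $P_2(n)$ be the minimum among 2-CNF formulas.

**Lemma 10.** *Let $n\ge4$. Either $P(n)\ge P(n-1)+3$, or some P-encoding of size $P(n)$ is regular. The same holds for 2-CNF formulas and $P_2$, and there we may also require that $\psi$ contain no inputs.*

Fix a regular P-encoding $\varphi$ with set $Z$ of auxiliary variables. Its *graph* $G$ has the auxiliary literals as vertices and an edge $\{a_x,b_x\}$ for each input $x$. Write $x_e$ for the input of an edge $e$, and fix a model $\alpha_e$ of $\varphi$ in which $x_e$ is true. We will often use the following fact.

> **(E)** If a model of $\psi$ has $x_e$ as its only true input and makes both ends of $e$ true, then it does not make both ends of another edge $f$ true.

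Otherwise, making $x_f$ true would give a model of $\varphi$ with two true inputs. In particular, the $n$ edges are distinct. Also, a vertex $v$ adjacent to two complementary literals has degree exactly two, since every assignment making $v$ true makes one of those two edges true.

Put $m=|\psi|$ and $\delta=\operatorname{def}_Z(\psi)$. Fix a maximum matching between the clauses of $\psi$ and $Z$. By (D1), its size is $\nu=m-\delta$.

> **Key insight:** The $\nu$ matched clauses bound the number of variables used by $G$, and the $\delta$ unmatched clauses bound the degrees. So $G$ has at most about $\nu\delta/2\le m^2/8$ edges.

The first half of this statement is the following lemma.

**Lemma 11.** *At most $4\nu+4$ edges of $G$ have an end on an unmatched variable.*

### 3.3 A tight lower bound for AMO

A bound on the maximum degree would not suffice, because a variable can supply two vertices, one of each sign. We therefore bound certain ordered families of edges that are more general than stars.

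**Lemma 12.** *Let $e_1,\dots,e_t$ be distinct edges, let $\ell_i$ be an end of $e_i$, and let $\Phi$ be a set of at most two auxiliary variables. Suppose that for all $j<i$, no model of $\psi$ has all of the following properties:*

- *its true inputs are exactly $x_{e_i}$ and $x_{e_j}$;*
- *it makes $\ell_i$ and $\ell_j$ true;*
- *it agrees with $\alpha_{e_j}$ on $\Phi$.*

*Then $t\le\delta+10$.*

*Proof.* Let $F=\psi\wedge\bigwedge_i(\overline{x_{e_i}}\vee\ell_i)$ and $Z'=Z\setminus\Phi$. By (D2), $\operatorname{def}_{Z'}(F)\le\delta+t+2$.

Let $R_i$ be the restriction of $\alpha_{e_i}$ to the variables outside $Z'$. Each $R_i$ is feasible for $F$. For $j<i$, the hypothesis says that $R_j$ becomes infeasible when $x_{e_i}$ is made true.

Call an index $i\ge3$ *good* if every literal on $\Phi$ that is true in $R_i$ is true in some earlier $R_j$. Each variable of $\Phi$ takes a new value at most once after $R_1$, so at least $t-4$ indices are good.

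Go through the good indices in decreasing order. At index $i$, apply Lemma 8 to the current formula with $\mathcal R=\{R_1,\dots,R_{i-1}\}$ and $\sigma=\{x_{e_i}\}$. The assignment $R_i$ is still feasible, and we take $\beta$ to be a model extending it. Condition (i) was checked above. Condition (ii) holds because $i$ is good and every negated input is true in $R_1$ or $R_2$.

Each application lowers the deficiency by at least two. Hence $2(t-4)\le\delta+t+2$. ∎

**Corollary 13.** *Every edge $\{a,b\}$ satisfies $\deg(a)+\deg(\overline b)\le\delta+12$.*

*Proof.* First list the edges at $a$ whose other end is neither $b$ nor $\overline b$, and call $a$ their *center*. Then list all edges at $\overline b$, with center $\overline b$. This gives at least $\deg(a)+\deg(\overline b)-2$ distinct edges. Let $\ell_i$ be the end of $e_i$ other than its center, and let $\Phi$ consist of the variables of $a$ and $b$.

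By (E), $b$ is false in $\alpha_e$ for each edge $e$ of the first kind. Hence, for $j<i$, the centers of both $e_j$ and $e_i$ are true in $\alpha_{e_j}$. A model with the three properties in Lemma 12 would thus make all ends of $e_i$ and $e_j$ true. It would be a model of $\varphi$ with two true inputs, which is impossible. So Lemma 12 applies. ∎

*Proof of Theorem 2.* First consider a regular P-encoding. Let $G'$ consist of the edges with both ends on matched variables, and let $n'$ be their number. For a matched variable $y$, let $D(y)$ count the edges of $G'$ at $y$ or $\overline y$.

Let $\{a,b\}$ be an edge of $G'$, on variables $y$ and $z$. Applying Corollary 13 in both orders gives
$$D(y)+D(z)\le\big(\deg a+\deg\overline b\big)+\big(\deg b+\deg\overline a\big)\le2\delta+24.$$
Summing over the edges gives $\sum_yD(y)^2\le n'(2\delta+24)$. Since $\sum_yD(y)=2n'$, the Cauchy–Schwarz inequality yields $n'\le\nu(\delta+12)/2$. By Lemma 11 and $\nu+\delta=m$,
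$$n\le\frac{\nu(\delta+20)}2+4\le\frac{(m+20)^2}8+4\le\frac{(m+21)^2}8.$$
So the encoding has at least $f(n):=2n+2\sqrt{2n}-21$ clauses.

Finally, $P(n)\ge f(n)$ follows by induction from Lemma 10. Indeed, $f(n)<0$ for $n\le3$, and $f(n)-f(n-1)\le3$ for $n\ge4$. ∎

### 3.4 A tight lower bound for 2-CNF encodings

*Proof of Theorem 3.* Consider a regular 2-CNF P-encoding in which $\psi$ has no inputs. Say that two literals *clash* if no model of $\psi$ makes both true.

If a satisfiable 2-CNF is inconsistent with a set of literals, then it is inconsistent with at most two of them. Now let $a,a'$ be distinct neighbors of a vertex $v$. By (E), $\psi$ is inconsistent with $\{v,a,a'\}$, although it is consistent with $\{v,a\}$ and with $\{v,a'\}$. Thus any two neighbors of a vertex clash.

Given an edge $\{u,v\}$, list the other edges at $u$ and then the other edges at $v$. Let the $\ell_i$ be their far ends, and let $\Phi$ contain only the variable of $u$. Far ends within either list clash. Far ends in the second list clash with $u$, which is true in $\alpha_e$ for every $e$ in the first list. So Lemma 12 gives
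$$\deg(u)+\deg(v)\le\delta+12.\tag{$*$}$$

Delete all edges having an end on an unmatched variable or an end of degree at most two in $G$. By Lemma 11, this removes at most $8\nu+4$ edges. Write $\deg'$ for degrees in the remaining graph.

We claim that for each ordered pair $(a,b)$, at most one literal $y$ has both $\{y,a\}$ and $\{\overline y,b\}$ among the remaining edges. Suppose that $y'\ne y$ does too. Then $y,y'$ clash and $\overline y,\overline{y'}$ clash, so every model of $\psi$ makes exactly one of $y,y'$ true. By (E), $a$ has degree two in $G$, a contradiction.

Summing over the matched variables, the claim gives $\sum_y\deg'(y)\deg'(\overline y)\le2\nu^2$. By Cauchy–Schwarz,
$$\sum_y\min\{\deg'(y),\deg'(\overline y)\}\le\sqrt2\,\nu^{3/2}.$$
For each variable, delete the edges at whichever of its literals has the smaller degree, breaking ties arbitrarily. At most $\nu$ non-isolated vertices remain. By $(*)$ and Cauchy–Schwarz, they span at most $\nu(\delta+12)/4\le(m+12)^2/16$ edges.

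Therefore $n\le m^2/16+O(m^{3/2}+1)$, and so $m\ge4\sqrt n-Cn^{1/4}$ for an absolute constant $C$. The function $2n+4\sqrt n-Cn^{1/4}$ grows by at most three per step for $n\ge5$. After enlarging $C$ to cover $n\le4$, induction with Lemma 10 finishes the proof. ∎

## 4 Two-Sided Compression Encodings for AMK

In the disjunctive grid compression of [5], one clause of an input names its column and the other offers a choice of slots. Each occupied column then needs a slot that no other occupied column could use. This cover-free condition is responsible for the poor dependence on $k$. We let both clauses offer a choice.

> **Key insight:** If each input needs one slot on each of two sides, then a slot chosen for one input cannot admit a second input unless that input is also hit on the other side.

### 4.1 General framework

**Lemma 14.** *Let $N\ge2$ and $1\le k\le N$. For some $d=\Theta(\log(2N/k))$, there are disjoint sets $U,V$ of $O(d^2\sqrt{Nk})$ slots, each partitioned into $O(dk)$ buckets, and nonempty sets $U_g\subseteq U$ and $V_g\subseteq V$ of size at most $d$ for $g\in[N]$, with the following properties.*

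*(a) Each slot lies in $O(\sqrt{N/k}/d+\log N)$ of these sets.*

*(b) Every $T\subseteq[N]$ with $|T|\le k$ has an ordering $g_1,\dots,g_t$ and slots $u_i\in U_{g_i}$, $v_i\in V_{g_i}$, lying in $2t$ distinct buckets, such that for all $h\in[N]$ and $i,j\in[t]$,*
$$u_i\in U_h\ \text{ and }\ v_j\in V_h\quad\Longrightarrow\quad h=g_{\max(i,j)}.$$

We call $U$ and $V$ the two *sides*, and write $H_g=U_g\cup V_g$. Both encodings below spend two clauses per input on choosing slots. They differ in how they count the inputs that the chosen slots admit. All inner cardinality constraints use parallel counters.

### 4.2 Two-sided grid compression

*Proof of Theorem 4(a).* Let $N=\lceil\sqrt[3]{kn^2}\rceil$ and $R=\lceil n/N\rceil$. Arrange the inputs as $x_{i,g}$ with $i\in[R]$ and $g\in[N]$, omitting unused cells. Apply Lemma 14 to the $N$ columns. Below, $a_w$ means that slot $w$ is *active*, and $o_{g,w}$ means that column $g$ *owns* slot $w\in H_g$.

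1. $x_{i,g}\to\bigvee_{u\in U_g}L_{i,u}$ and $x_{i,g}\to\bigvee_{v\in V_g}L_{i,v}$.
2. $L_{i,w}\to a_w$.
3. $a_u\wedge a_v\to\bigvee_{w\in H_g}o_{g,w}$ for $u\in U_g$ and $v\in V_g$.
4. $o_{g,w}\to\overline{a_{w'}}$ for distinct $w,w'\in H_g$ on the same side.
5. For each slot $w$, at most one $o_{g,w}$ is true.
6. $o_{g,w}\to f_w$ and $L_{i,w}\wedge f_w\to L'_{i,w}$.
7. At most $k$ of the variables $L'_{i,w}$ are true.

Consider a model. By (1)–(3), each column $g$ containing a true input owns some slot $w(g)$. If $x_{i,g}$ is true, then (1), (2), and (4) force $L_{i,w(g)}$, and (6) forces $L'_{i,w(g)}$. By (5), the map $(i,g)\mapsto(i,w(g))$ is injective. So (7) permits at most $k$ true inputs.

Conversely, suppose at most $k$ inputs are true, and apply Lemma 14(b) to the set of occupied columns. Activate exactly the slots $u_j,v_j$, and set $L_{i,u_j}=L_{i,v_j}=x_{i,g_j}$. By the lemma, only occupied columns have active slots on both sides.

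Moreover, $H_{g_j}$ cannot contain both $u_p$ and $v_q$ with $p,q\ne j$, since that would give $g_j=g_{\max(p,q)}$. So one of $u_j,v_j$, call it $w_j$, is the only active slot of $H_{g_j}$ on its side. Make $o_{g_j,w_j}$ and $f_{w_j}$ true, set $L'_{i,w_j}=x_{i,g_j}$, and make the remaining named variables false. This extends to a model.

Constraint (1) has $2n$ clauses. The others have
$$O\big(Rd^2\sqrt{Nk}+Nd^2\big)=O\big(\sqrt[3]{kn^2}\log^2(2n/k)\big)$$
clauses in total. ∎

### 4.3 Two-sided list compression

We now drop the grid and list the admitted inputs explicitly. Wide clauses make this cheap: a table lookup costs two clauses per output bit, whatever the size of the table.

*Proof of Theorem 4(b).* Apply Lemma 14 with $N=n$. Introduce a variable $y_w$ for each slot, together with the $2n$ clauses
$$x_g\to\bigvee_{u\in U_g}y_u,\qquad x_g\to\bigvee_{v\in V_g}y_v.$$

The *list* of a slot $w$ consists of the indices $g$ with $w\in H_g$. Pad all lists with zeros to a common length $A=O(\sqrt{n/k}/d+\log n)$, and write their entries in binary. Add to each bucket a dummy slot whose list is all zeros.

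For each bucket, require that at most one of its variables $y_w$ be true. For each bit position $\pi$ of a list, give the bucket a variable $z_\pi$ and the clauses
$$z_\pi\to\bigvee_{w:\ \text{bit }\pi\text{ is }1}y_w,\qquad\overline{z_\pi}\to\bigvee_{w:\ \text{bit }\pi\text{ is }0}y_w,$$
where $w$ ranges over the bucket. These constraints say precisely that one slot of the bucket is chosen and that the $z_\pi$ spell its list.

Since $dk=O(\sqrt{nk})$, the buckets output $M=O(dkA)=O(\sqrt{nk}\log n)$ entries altogether. Tag each entry with its side. Sort the entries by value and then by tag, using a sorting network with $O(M\log M)$ comparators [2]. Flag each adjacent pair that has the same nonzero value and different tags. The number of flags equals the number of indices listed on both sides, and we require it to be at most $k$.

The circuit computing the flags has $O(M\log^2n)$ gates, and each gate takes $O(1)$ clauses [11]. Including the lookups and counters, the total is $2n+O(\sqrt{nk}\log^3n)$ clauses.

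In any model, every true input is listed on both sides, so at most $k$ inputs are true. Conversely, given a set $T$ of at most $k$ true inputs, choose the slots from Lemma 14(b) and the dummy slot in every other bucket. Exactly the indices of $T$ are then listed on both sides, and we obtain a model. ∎

## 5 A Lower Bound for AMK

Lemma 8 shows that a smallest encoding pays for each auxiliary variable on top of roughly $2n$ clauses. A counting argument shows that it has many auxiliary variables.

**Lemma 15.** *Let $2\le k\le n/10^5$. An encoding of $\mathsf{AMK}(x_1,\dots,x_n)$ with at most $5n/2$ clauses and no tautological clause has at least $\sqrt{nk}/300$ auxiliary variables.*

*Proof of Theorem 5.* For $k=1$, use Theorem 2. Otherwise, let $\varphi$ be a smallest encoding, and let $Z$ be the set of auxiliary variables occurring in it. We may assume $|\varphi|\le5n/2$.

Let $\mathcal R_i$ be the set of input assignments with exactly $k$ true inputs, all among $x_1,\dots,x_{i-1}$. For $i=n,n-1,\dots,k+2$, apply Lemma 8 to the current formula with $\mathcal R=\mathcal R_i$ and $\sigma=\{x_i\}$. At this point all of $\mathcal R_{i+1}$ is feasible, so we can take $\beta$ to extend a member of $\mathcal R_{i+1}$ in which $x_i$ is true.

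Condition (i) holds because $k+1$ true inputs are forbidden. Condition (ii) holds because each of $x_1,\dots,x_{i-1}$ takes both values in $\mathcal R_i$, and the later inputs are false throughout. Hence $\operatorname{def}_Z(\varphi)\ge2(n-k-1)$.

By (D3) and minimality, no proper subformula attains the deficiency, so $\operatorname{def}_Z(\varphi)=|\varphi|-|Z|$. Lemma 15 now gives
$$|\varphi|\ge2(n-k-1)+\sqrt{nk}/300.$$
For $k\le\varepsilon n$ with $\varepsilon$ sufficiently small, this is at least $2n+\sqrt{nk}/600$. ∎

## 6 Concluding Remarks

The coefficient of $\sqrt n$ for $\mathsf{AMO}$ is $2\sqrt2$, with or without propagation completeness, and it is $4$ for 2-CNF encodings. Since Theorems 2 and 3 are proved for P-encodings, they also hold for the exactly-one constraint.

Several questions remain. We do not know whether a third-order term of order $n^{1/4}$ is necessary for $\mathsf{AMO}$. For $\mathsf{AMK}$, our second-order terms differ by a factor of $\log^3n$, and the leading coefficient is open for $k=\Theta(n)$. The encodings of Theorem 4 rely on a random construction, and we make no claim about their propagation strength or practical performance.

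## A Proofs for Sections 2 and 3

### A.1 Proof of Lemma 8

We use induction on $|F|$. By (i), $F$ is nonempty. Put $\delta=\operatorname{def}_Z(F)$.

**Case 1: $g(K)=\delta$ for some proper $K\subsetneq F$.** By (D3), $K$ has the same feasible outer assignments as $F$, so the induction hypothesis applies to $K$. Take the resulting partial assignment, and redefine it on $Z\setminus Z(K)$ so that it satisfies $F\setminus K$. This proves the lemma for $F$.

**Case 2: $g(K)\le\delta-1$ for every proper $K\subsetneq F$.** Let $F_0$ consist of the clauses that contain no negation of a literal in $\sigma$. Making $\sigma$ true never falsifies a satisfied clause of $F_0$, so (i) implies $F_0\ne F$.

If $\operatorname{def}_Z(F_0)\le\delta-2$, it suffices to falsify $\sigma$. Otherwise, choose $K\subseteq F_0$ with $g(K)=\delta-1$. Put $B=F\setminus K$ and $V=Z\setminus Z(K)$. By the identity in (D3), every proper $B'\subsetneq B$ satisfies $|B'|\le|V(B')|$. So (D1) gives:

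> **(1)** Every proper subformula of $B$ is satisfied by some assignment to $V$.

Suppose that the values of $\beta$ on $V$ satisfy $B$. Take a model of $F$ extending some $R\in\mathcal R$, make $\sigma$ true, and copy $\beta$ on $V$. Both $K$ and $B$ are then satisfied, contradicting (i).

Hence some clause $C\in B$ contains a literal $\ell$ that is true in $\beta$ and whose variable is not in $V$. Applying (1) to $B\setminus\{C\}$ gives:

> **(2)** Every model of $K$ in which $\ell$ is true becomes a model of $F$ after a suitable change on $V$.

Let $\gamma$ be any model of $K$ extending some $R\in\mathcal R$. Making $\sigma$ true in $\gamma$ gives a model of $K$ extending $R^\sigma$. By (2) and (i), $\ell$ is false in this model, so $\ell\notin\sigma$. Since $\ell$ is true in $\beta$, it is not the negation of a literal in $\sigma$ either. Therefore $\ell$ is false in $\gamma$ itself.

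Every $R\in\mathcal R$ extends to such a $\gamma$. By (ii), the variable $y$ of $\ell$ must belong to $Z$.

Now apply the induction hypothesis to $K$ with
$$Z'=Z\setminus\{y\},\qquad\sigma'=\sigma\cup\{\ell\},\qquad\mathcal R'=\{R\cup\{\overline\ell\}:R\in\mathcal R\},$$
and the same $\beta$. We have just shown that the members of $\mathcal R'$ are feasible for $K$. Condition (i) follows from (2), and condition (ii) is inherited. By (D2), $\operatorname{def}_{Z'}(K)\le\delta$. We obtain a partial assignment $\rho'$ that falsifies $\sigma'$, keeps $\mathcal R'$ feasible, and satisfies $\operatorname{def}_{Z'}(K|_{\rho'})\le\delta-2$.

The formula $B\cap F_0$ is a proper subformula of $B$. By (1), we can redefine $\rho'$ on $V$ so as to satisfy it; call the result $\rho$. The clauses outside $F_0$ are satisfied because $\sigma$ is false. Thus $F|_\rho=K|_{\rho'}$. This formula does not contain $y$, so $\rho$ has the required properties. ∎

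### A.2 Proof of Lemma 10

The argument is a short version of those in [7] and [5]. For each input $x$ of a P-encoding, let $\alpha_x$ be a model in which $x$ is true.

**Claim.** *If a P-encoding $\varphi$ on $n\ge3$ inputs has an input $x$ with at most one negative occurrence, then $|\varphi|>P(n)$.*

For $x'\ne x$, making $x$ true in $\alpha_{x'}$ must falsify a clause. So there is exactly one clause $C$ containing $\overline x$, and its other literals are different from $x$ and false in every such $\alpha_{x'}$.

Choose $\ell\in C$ that is true in $\alpha_x$. It is not a positive input. It is not a negative input either, because $n\ge3$ and $\ell$ is false in every $\alpha_{x'}$ with $x'\ne x$. So $\ell$ is auxiliary.

Delete $C$ and substitute $\ell$ for $x$. The models of the new formula correspond to the models of $\varphi$ in which $x=\ell$. These include $\alpha_x$ and all the $\alpha_{x'}$. After renaming $\ell$ as an input, we have a smaller P-encoding on $n$ inputs. This proves the claim.

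Now let $\varphi$ have size $P(n)$, with $n\ge4$. By the claim, each input occurs negatively at least twice. There are three cases.

- Some input occurs negatively at least three times. Setting it to false gives $P(n)\ge P(n-1)+3$.
- Each input occurs negatively twice, and some clause contains two negative inputs $\overline x,\overline{x'}$. Setting $x$ to false removes two clauses and leaves $x'$ with at most one negative occurrence. By the claim, $P(n)-2>P(n-1)$.
- Otherwise, replace each clause containing a negative input $\overline x$ by $\overline x\vee\ell$, where $\ell$ is a literal of that clause that is true in $\alpha_x$. This literal is auxiliary, since $\varphi$ has no tautologies. The new formula implies $\varphi$ and retains every $\alpha_x$ as a model, so it is a P-encoding. The two literals chosen for $x$ are distinct by minimality and are both true in $\alpha_x$. Hence the new formula is regular.

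All these operations preserve 2-CNF, so the same argument applies to $P_2$. Suppose finally that, in the 2-CNF case, a clause of $\psi$ contains an input $x$. It has the form $x\vee\ell$, with $\ell$ true in every $\alpha_{x'}$ for $x'\ne x$. The literal $\ell$ must be auxiliary. Setting $x$ to false and $\ell$ to true removes at least three clauses, so $P_2(n)\ge P_2(n-1)+3$. ∎

### A.3 Proof of Lemma 11

We use the standard alternating-path decomposition [4]. Let $U\subseteq Z$ be the set of unmatched variables, and let $Y\supseteq U$ be the set of variables reachable from $U$ by alternating paths. Since the matching is maximum, each clause of $\psi$ containing a variable of $Y$ is matched to a variable of $Y$.

Call $W\subseteq Y$ *free* if these clauses can be matched into $Y\setminus W$. If $W$ is free, we can change any model of $\psi$ on $Y$ so that it takes arbitrary prescribed values on $W$ and remains a model.

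The set $U$ is free. For each $y\in Y\setminus U$, switching along an alternating path shows that $(U\setminus\{u\})\cup\{y\}$ is free for some $u\in U$.

Consider the edges with both ends on $U$. By (E) and the freeness of $U$, no assignment to $U$ makes two of them true. Each is true under a quarter of all assignments, so there are at most four.

Next, suppose that a literal $v$ on a matched variable $y$ has three neighbors on $U$. No two are complementary, since then $v$ would have degree two. So they lie on distinct variables.

If $y\notin Y$, take $W=U$; otherwise take $W=(U\setminus\{u\})\cup\{y\}$ as above. Two of the three neighbors, say $a$ and $a'$, lie on $W$. Starting from $\alpha_{\{v,a\}}$, we obtain a model of $\psi$ with the same inputs in which $v$, $a$, and $a'$ are all true. This contradicts (E).

Hence each of the $2\nu$ literals on matched variables has at most two neighbors on $U$. ∎

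## B Proofs for Sections 4 and 5

### B.1 Proof of Lemma 14

Put $\lambda=\lceil\log(N/k)\rceil+5$, $d=32(\lambda+1)$, and $K=100dk$. Let $s$ be the least multiple of $K$ that is at least $100d^2\sqrt{Nk}$, so $s\le200d^2\sqrt{Nk}$. Give each side $s$ slots, divided into $K$ equal buckets.

Each $g\in[N]$ makes $d$ independent uniform draws from each side, and these form $U_g$ and $V_g$. For $T\subseteq[N]$, let
$$Y(T)=\Big\{h:\ U_h\text{ meets }\bigcup_{g\in T}U_g\ \text{ and }\ V_h\text{ meets }\bigcup_{g\in T}V_g\Big\}\supseteq T.$$
We show that four properties hold together with positive probability. Note that $(eN/k)2^{-\lambda}<1/10$.

**(P1)** *If $1\le|T|=t\le k$, then $|Y(T)\setminus T|<\lambda t$.*

Given the draws of $T$, each other index lies in $Y(T)$ independently, with probability at most $(d^2t/s)^2$. The probability of failure for a given $t$ is therefore at most
$$\binom Nt\binom N{\lambda t}\Big(\frac{d^2t}s\Big)^{2\lambda t}\le\Big[\frac{eN}t\Big(\frac t{2k}\Big)^\lambda\Big]^t\le10^{-t}.$$

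**(P2)** *If $1\le|Y|=y\le(\lambda+1)k$, then on each side fewer than $4y$ draws of $Y$ repeat the slot of an earlier draw of $Y$.*

For one side and a given $y$, the probability of failure is at most
$$\binom Ny\binom{dy}{4y}\Big(\frac{dy}s\Big)^{4y}\le\Big[\frac{e\,y^3}{10^8Nk^2}\Big]^y\le10^{-y}.$$
The last step uses $(\lambda+1)^3k/N\le7^3$.

**(P3)** *If $1\le|T|=t\le k$, then on each side fewer than $dt/16$ draws of $T$ repeat the bucket of an earlier draw of $T$.*

For one side and a given $t$, the probability of failure is at most
$$\binom Nt\binom{dt}{dt/16}\Big(\frac{dt}K\Big)^{dt/16}\le\Big[\frac{eN}t\Big(\frac t{2k}\Big)^{d/16}\Big]^t\le10^{-t}.$$

**(P4)** *Every slot is drawn fewer than $A=\lceil2eNd/s+\log(8s)\rceil$ times.*

This fails with probability at most $2s\,(eNd/(sA))^A\le2s\,2^{-A}\le1/4$.

The total probability of failure is at most $5/9+1/4<1$. Fix draws satisfying all four properties. Part (a) is (P4).

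For part (b), let $1\le|T|=t\le k$. Call a draw of $T$ *bad* if it shares its slot with another draw of $Y(T)$, or its bucket with another draw of $T$. The number of draws involved in coincidences is at most twice the number of repeats. By (P1)–(P3), the number of bad draws on both sides together is less than
$$16(\lambda+1)t+dt/4<dt.$$
So some $g_t\in T$ has a draw $u_t\in U$ and a draw $v_t\in V$, neither of which is bad. Repeat the argument with $T\setminus\{g_t\}$, and so on.

Write $T_i=\{g_1,\dots,g_i\}$. The draws $u_i$ and $v_i$ are not bad for $T_i$, so their buckets differ from those of all $u_j,v_j$ with $j<i$.

Finally, suppose $u_i\in U_h$ and $v_j\in V_h$, where by symmetry $i\ge j$. Then $h\in Y(T_i)$. No other draw of $Y(T_i)$ equals $u_i$, so $h=g_i$. ∎

### B.2 Proof of Lemma 15

Call a clause *private to $x$* if $\overline x$ is its only negative input literal. At most $5n/6$ inputs have three or more private clauses, so at least $n/6$ have at most two.

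From each clause with at least two negative inputs, select two of these inputs and join them by an edge. Among the inputs with at most two private clauses, this graph has average degree at most $30$. By Turán's theorem, these inputs contain an independent set $X$ of size $N\ge n/186$.

Every clause with two or more negative inputs is satisfied when the inputs outside $X$ are false. For each $k$-set $T\subseteq X$, fix a model $\gamma_T$ whose true inputs are exactly $T$. Making another input of $X$ true must falsify one of that input's private clauses. Therefore, for $x\in X$:

> **(†)** $x\in T$ if and only if every private clause of $x$ has a literal other than $\overline x$ that is true in $\gamma_T$.

Each $x\in X$ has a private clause containing no positive input from $X$. Otherwise, since $2\le k<N$, we could choose $T$ avoiding $x$ and containing such an input from each private clause of $x$. This would contradict (†).

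We now describe $T$ succinctly. For each $x\in T$, choose a true literal in each of its private clauses. At most one of the chosen literals is an input; if there is one, draw an arc from $x$ to it. The resulting digraph on $T$ has out-degrees at most one and no loops.

Let $J$ contain one vertex from each directed cycle, and let $\Lambda$ be the set of chosen auxiliary literals. With $j=|J|$, at least $2j$ vertices lie on cycles, so $j\le k/2$ and $|\Lambda|\le2(k-j)$.

The pair $(J,\Lambda)$ determines $T$. Start with $J$, and repeatedly add any $x\in X$ each of whose private clauses contains a literal of $\Lambda$ or a positive input already present. By (†), this process stays inside $T$. It reaches all of $T$, because following arcs from any vertex leads to $J$ or to a vertex with no outgoing arc.

Let $s$ be the number of auxiliary variables. Put $\eta=1/21$, and suppose that $s\le\eta\sqrt{Nk}$. Let $z=\sqrt{k/N}/\eta$, which is at most $1$ because $k\le n/10^5$. The number of sets of at most $2(k-j)$ auxiliary literals is at most
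$$z^{-2(k-j)}(1+z)^{2s}\le(\eta^2N/k)^{k-j}e^{2k}.$$
Counting the pairs $(J,\Lambda)$ gives
$$\Big(\frac Nk\Big)^k\le\binom Nk\le\sum_{j\le k/2}\frac{N^j}{j!}\Big(\frac{\eta^2N}k\Big)^{k-j}e^{2k}\le\Big(\frac Nk\Big)^k\eta^ke^{2k}\sum_{j\ge0}\frac{k^j}{j!}=\Big(\frac Nk\Big)^k(\eta e^3)^k.$$
This is impossible, since $\eta e^3<1$. Hence $s>\sqrt{Nk}/21\ge\sqrt{nk}/300$. ∎
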